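\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\D}{\mathbb D}
\newcommand{\tD}{\tilde{\mathbb D}}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M^{2,1}}
\newcommand{\V}{\mathbf V}
\newcommand{\CL}{\mathcal C^L}
\newcommand{\DL}{\mathcal D^L}
\newcommand{\tDL}{\tilde{\mathcal D}^L}
\newcommand{\XL}{\mathcal X^L}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\renewcommand{\P}{\mathbb P}

\title{Capping both ends: a short proof of the\\ convergence to the Brownian annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Le Gall and Metz-Donnadieu: Boltzmann triangulations with two boundaries converge, together with their boundaries and volume measures, to the Brownian annulus. Capping either boundary produces a disk, and we use the two disks as charts. The first chart exhibits any subsequential limit as the complement of a hull in a Brownian disk. The second one controls the metric near this hull and gives its perimeter. The radius of the hull is then identified by an inequality between two random variables with the same law.
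\end{abstract}

\tableofcontents

\section{Introduction}

Large random planar maps, with their graph distance suitably rescaled, approximate random compact metric spaces known as Brownian surfaces. This was first established for the sphere \cite{LG13,Mie}, and then for the disk \cite{BM1}, including the case of triangulations with a simple boundary \cite{AHS}. For quadrangulations, Bettinelli and Miermont \cite{BM2} have treated surfaces of any genus with finitely many boundaries.

The present note is about the annulus. Ang, Remy and Sun \cite{ARS} defined a free Brownian annulus by cutting a hull out of a Brownian disk. Le Gall and Metz-Donnadieu \cite{LM} gave an equivalent definition, and their main theorem is that this space is the scaling limit of Boltzmann triangulations with two boundaries. Our purpose is to give a simpler proof of that theorem.

To describe the result, fix $a,b>0$. In the free pointed Brownian disk $\D_{(a)}$ of perimeter $a$, let $H_r$ be the hull of radius $r$ around the distinguished point, and let $r_b$ be the first radius at which the perimeter of $H_r$ equals $b$. The Brownian annulus $\C_{(a,b)}$ is obtained by conditioning on $\{r_b<\infty\}$ and completing $\D_{(a)}\setminus H_{r_b}$ for its intrinsic metric. Let $\CL$ be a Boltzmann triangulation with two simple boundaries of lengths $\lfloor aL\rfloor$ and $\lfloor bL\rfloor$, whose edges have length $\sqrt{3/2}\,L^{-1/2}$ and whose vertices have mass $\frac34L^{-2}$. Then
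\begin{equation}\label{intro}
\CL\xrightarrow[L\to\infty]{(d)}\C_{(a,b)}
\end{equation}
in the Gromov--Hausdorff--Prokhorov sense, jointly with the two boundaries (Theorem \ref{main}). This is the strong form \cite[Theorem 7.1]{LM} of the convergence, and it contains the Gromov--Hausdorff version \cite[Theorem 6.1]{LM}.

In \cite{LM}, $\CL$ is realized as the unexplored part of a triangulated disk, at the first time when the peeling by layers reaches the perimeter $\lfloor bL\rfloor$. Two difficulties then arise. One is to match the explored part with $H_{r_b}$. For this, the authors derive a scaling limit for the peeling of the finite disk, prove the convergence of hulls and of their volumes, and recover perimeters from the jumps of the volume through a comparison with the Brownian plane. The other is to pass to the limit in the intrinsic metrics. This is done by removing a collar, and rests on a lemma about paths avoiding $\partial H_{r_b}$, whose proof couples disks of different perimeters inside the Brownian sphere. Boundaries and measures require a further argument.

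We keep the realization by peeling, but none of these steps. The two boundaries of $\CL$ play the same role, so capping either of them gives a Boltzmann disk conditioned on an event of probability bounded away from zero. The two disks together determine the metric of $\CL$ at small scales. This gives compactness, and any subsequential limit is covered by two charts with values in Brownian disks. In the first chart, the limit is the complement of a hull $H_\rho$. In the second chart, the boundary of this hull is the ordinary boundary of a Brownian disk of perimeter $b$. Hence paths can be pushed off it, and its $\ve$-collar has volume equivalent to $b\ve^2$. The last fact says that $H_\rho$ has perimeter $b$, so that $r_b\le\rho$. Since $r_b$ and $\rho$ turn out to have the same law, they are equal.

As in \cite{LM}, we rely on the convergence to the Brownian disk \cite{AHS} and on the asymptotics for the peeling of the uniform infinite planar triangulation (UIPT) \cite{CL}. We also use four known properties of the Brownian disk, listed in Section \ref{sec:disk}. No result of \cite{LM} enters the proof, but several of its ideas do: the peeling construction, the computation of $\P(r_b<\infty)$, and the second cap, which serves there for a single estimate \cite[Lemma 6.5]{LM}. The comparison of the peeling of a disk with that of the UIPT is due to Le Gall and Riera \cite{LR2}, who also identify the complement of a hull by passing to the limit in a discrete piece of known law. Comparing parts of a map with a model whose limit is known is a method used in \cite{GM,BCFS}. What we add is the use of the second disk as a chart, and the resulting identification of the radius.

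Section \ref{sec:prel} lists the results that we quote. Section \ref{sec:ann} defines the annulus and computes the law of $r_b$, and Section \ref{sec:caps} constructs the two disks. The convergence \eqref{intro} is proved in Section \ref{sec:conv}. A short appendix deals with the choice of the distinguished point.

\section{Preliminaries}\label{sec:prel}

\subsection{Boltzmann triangulations and the peeling by layers}\label{sec:peel}

All triangulations are planar and of type I (loops and multiple edges are allowed). Boundaries are simple, and each of them carries a root edge. The Boltzmann weight of a triangulation with $k$ inner vertices is $\theta^k$, where $\theta=(12\sqrt3)^{-1}$.

Let $\mathbb T^2(n,p)$ be the set of triangulations with two vertex-disjoint boundaries $\partial_0$ and $\partial_1$ of lengths $n$ and $p$, and put $m=n+p$. By \cite{BF}, the number of those with $k$ inner vertices is
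\[
\frac{4^k(2m+3k-2)!!}{k!\,(2m+k)!!}\;n\binom{2n}{n}\,p\binom{2p}{p}.
\]
By Lagrange inversion, the fraction equals $8^k(2m)^{-1}[x^k]B(x)^m$, where $B=1+xB^{3/2}$. Since $B(8\theta)=3$, the total weight of $\mathbb T^2(n,p)$ is
\begin{equation}\label{Z}
Z(n,p)=\frac{C(n)\,C(p)}{2(n+p)},\qquad\text{where } C(p)=3^p\,p\binom{2p}{p}.
\end{equation}

We write $\mathcal D_n$ for a Boltzmann triangulation with one boundary of length $n$ and a distinguished oriented edge, which may be any edge of the map. The origin of this edge is denoted by $x_*$. The peeling by layers \cite{CL} explores $\mathcal D_n$ through an increasing sequence $T_0,T_1,\dots$ of triangulations with one boundary. Here $T_0$ is the distinguished edge, seen as a $2$-gon, or the region enclosed by this edge if it is a loop. Each step adds a triangle along the boundary, together with the region that this triangle separates from $\partial\mathcal D_n$. The exploration is killed as soon as it meets a vertex of $\partial\mathcal D_n$. We only need the following features of the algorithm.
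\begin{itemize}
\item We have $|\partial T_0|\le2$ and $|\partial T_{i+1}|\le|\partial T_i|+1$.
\item If $h_i$ is the graph distance from $x_*$ to $\partial T_i$, every vertex of $\partial T_i$ is at distance $h_i$ or $h_i+1$ from $x_*$.
\item All choices are deterministic functions of the explored part. Thus, if $\mathfrak t$ is a possible value of $T_i$ and $|\partial\mathfrak t|=p$, then $T_i=\mathfrak t$ if and only if $\mathcal D_n$ is obtained by gluing $\mathfrak t$ onto the boundary $\partial_1$ of an element of $\mathbb T^2(n,p)$. Moreover, $\mathfrak t$ determines $T_0,\dots,T_{i-1}$.
\end{itemize}
We set $K_p=\inf\{i:|\partial T_i|=p\}$, with $K_p=\infty$ if the exploration is killed before reaching this perimeter.

The same algorithm applies to the UIPT, for which we add a superscript $\infty$. If $\mathfrak t$ is as above and has $v(\mathfrak t)$ vertices in all, then
\begin{equation}\label{uipt}
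\P(T_i^\infty=\mathfrak t)=c\,\theta^{v(\mathfrak t)}\,C(p)
\end{equation}
for an absolute constant $c$; see \cite[Sections 2.2 and 6.1]{CL}.

Put $c_L=\sqrt{3/2}\,L^{-1/2}$ and $\psi(\lambda)=\sqrt{8/3}\,\lambda^{3/2}$. Let $Y$ be the L\'evy process with no positive jumps and Laplace exponent $\psi$, started from $0$ and conditioned to stay positive. With $i(t)=\lfloor(2L)^{3/2}t\rfloor$, the type I version of \cite[Proposition 10]{CL} (see \cite[Section 6.1]{CL}) reads
\begin{equation}\label{CL}
\Big(L^{-1}|\partial T^\infty_{i(t)}|,\ c_Lh^\infty_{i(t)}\Big)_{t\ge0}\xrightarrow[L\to\infty]{(d)}\Big(Y_t,\ \int_0^t\frac{\dd u}{Y_u}\Big)_{t\ge0}
\end{equation}
in the Skorokhod topology. In particular, $K_p^\infty<\infty$ a.s.\ for every $p\ge3$. For $b>0$, we set
\[
\tau_b=\inf\{t:Y_t=b\},\qquad R_b=\int_0^{\tau_b}\frac{\dd u}{Y_u}\in(0,\infty).
\]
The function $b\mapsto\tau_b$ is increasing and, by scaling, has no fixed discontinuity. So \eqref{CL} implies that
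\begin{equation}\label{radius}
c_L\,h^\infty_{K^\infty_{\lfloor bL\rfloor}}\xrightarrow[L\to\infty]{(d)}R_b,
\end{equation}
jointly for finitely many values of $b$.

\subsection{Marked metric spaces}

Let $\M$ be the space of compact metric spaces marked with two nonempty compact subsets and a finite Borel measure, up to isomorphism. It is Polish for the Gromov--Hausdorff--Prokhorov topology \cite[Section 1.3]{BM2}. A sequence converges if and only if its terms and its limit can be embedded isometrically in one compact metric space, in such a way that the spaces and the marked subsets converge for the Hausdorff distance and the measures converge weakly. By Gromov's criterion \cite[Theorem 7.4.15]{BBI}, a sequence is relatively compact when the diameters, the total masses and, for each $\ve>0$, the $\ve$-covering numbers are bounded.

At scale $L$, each edge of a triangulation is viewed as a segment of length $c_L$, and each vertex receives the mass $\frac34L^{-2}$. Triangulations thus become geodesic spaces, and so are their limits. Keeping only the vertices would change these spaces by at most $c_L$, which does not affect any limit.

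\subsection{The Brownian disk and its hulls}\label{sec:disk}

Let $(\D_{(a)},D)$ be the free pointed Brownian disk of perimeter $a$ \cite{BM1}, with volume measure $\V$. We view it as an element of $\M$, marked with its distinguished point $x_*$ and its boundary $\partial\D_{(a)}$. Marking $\mathcal D_n$ in the same way, we have, at scale $L$,
\begin{equation}\label{AHS}
\mathcal D_{\lfloor aL\rfloor}\xrightarrow[L\to\infty]{(d)}\D_{(a)}\qquad\text{in }\M.
\end{equation}
This is \cite[Theorem 1.1]{AHS}, in the pointed form given in \cite[Section 3.4]{LR2}. The passage from a distinguished vertex to a distinguished edge is explained in the Appendix.

Set $r_*=D(x_*,\partial\D_{(a)})$, which is a.s.\ positive. For $0<r<r_*$, the hull $H_r$ is the complement of the connected component of $\{x:D(x_*,x)>r\}$ that contains the boundary. Its perimeter is
\begin{equation}\label{perim}
\mathcal P_r=\lim_{\ve\to0}\ve^{-2}\,\V\big(\{x\notin H_r:D(x_*,x)<r+\ve\}\big).
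\end{equation}
Note that $D(x_*,x)-r=D(x,H_r)$ for $x\notin H_r$, because the space is geodesic. We will use four known facts, of which the first three hold almost surely.
\begin{itemize}
\item[(B1)] The complement of $\partial\D_{(a)}$ is dense, and the distance between two of its points is the infimum of the lengths of the paths that join them and avoid $\partial\D_{(a)}$.
\item[(B2)] We have $\ve^{-2}\,\V(\{x:D(x,\partial\D_{(a)})<\ve\})\to a$ as $\ve\to0$.
\item[(B3)] The limit \eqref{perim} exists for all $r\in(0,r_*)$ simultaneously, and is a c\`adl\`ag function of $r$.
\item[(B4)] The process $(\mathcal P_r)_{0<r<r_*}$ is the time reversal of a continuous-state branching process with branching mechanism $\psi$, run until its extinction time $r_*$, whose initial value has density $\frac32a^{3/2}(a+z)^{-5/2}$ on $(0,\infty)$.
\end{itemize}
Property (B2) is \cite[Proposition 2]{LG19}. By \cite{BM1}, $\V$ has full support, and $\V\otimes\V$-almost every pair of points is joined by a geodesic that avoids the boundary. Property (B1) follows by adding two short geodesics at the ends.

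For (B3) and (B4), recall that $\D_{(a)}$ is a quotient of a Poisson forest of labelled Brownian trees whose roots have positive labels. The label of $x$ is $D(x_*,x)-r_*$, and $x\notin H_r$ exactly when all labels on its ancestral line exceed $y=r-r_*$ (see \cite[Section 4]{LR2}). For one tree, consider the volume of the set of points with label less than $y+\ve$ whose ancestral line stays above $y$. By \cite[Proposition 8]{LR1}, $\ve^{-2}$ times this volume converges to the c\`adl\`ag version of the exit measure at level $y$, almost everywhere, and uniformly over the levels $y$ lying at least a fixed distance below the label of the root. Only finitely many trees reach a given negative level, so (B3) follows, and $\mathcal P_r$ is the sum of the exit measures at level $r-r_*$. As the level decreases, exit measures evolve like the branching process in (B4) \cite[Section 2.4]{LR1}. The density of their sum at level $0$ is given in \cite[Section 5]{LR2}.

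\section{The Brownian annulus}\label{sec:ann}

Let $\D$ be a pointed disk as above, and let $0<r<r_*$. We denote by $\C(\D,r)$ the completion of $\D\setminus H_r$ for its intrinsic metric. It is marked with $\partial\D$, with the set of points added in the completion, and with the restriction of $\V$ to $\D\setminus H_r$. For $b>0$, let
\[
r_b=\inf\{r\in(0,r_*):\mathcal P_r=b\},\qquad\inf\varnothing=\infty.
\]
The \emph{Brownian annulus} $\C_{(a,b)}$ is the space $\C(\D_{(a)},r_b)$ under $\P(\cdot\mid r_b<\infty)$. Its compactness will be part of what we prove.

In \cite{LM}, the annulus is presented as the closure of $\D_{(a)}\setminus H_{r_b}$ in the disk, equipped with the continuous extension of the intrinsic metric. That is a compact metric space in which $\D_{(a)}\setminus H_{r_b}$ is dense, so it is the completion. The added points form $\partial H_{r_b}$, which has no volume, like every sphere centered at $x_*$. The two descriptions therefore give the same element of $\M$. We will neither use nor reprove the fact that the completion can be realized inside the disk.

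\begin{lemma}\label{lem:rb}
The event $\{r_b<\infty\}$ has probability $a/(a+b)$. Conditionally on this event, $r_b$ is distributed as $R_b$.
\end{lemma}

\begin{proof}
Condition on the initial value $z$ of the branching process in (B4). By the Lamperti transformation, this process is a time change of a spectrally positive L\'evy process with exponent $\psi$, started from $z$ and stopped at $0$. The time reversal of the latter is distributed as $Y$ up to its last passage time $\ell_z$ at $z$ \cite[Theorem VII.18]{Ber}. Hence we may take $(\mathcal P_r)_{r<r_*}$ to be $(Y_t)_{t<\ell_z}$ run with the clock $r=\int_0^t\dd u/Y_u$. Then $r_b=R_b$ if $\tau_b<\ell_z$, and $r_b=\infty$ otherwise.

Up to a null set, the second case occurs when $Y$ stays above $z$ after time $\tau_b$. By the strong Markov property, this event is independent of $R_b$. Its probability is $\sqrt{(1-z/b)^+}$, because the scale function is a multiple of the square root \cite[Section VII.3]{Ber}. Finally,
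\[
\P(r_b=\infty)=\int_0^b\frac{3a^{3/2}}{2(a+z)^{5/2}}\sqrt{1-\frac zb}\;\dd z
=\frac{a^{3/2}}{(a+b)\sqrt b}\Big[-\Big(\frac{b-z}{a+z}\Big)^{3/2}\Big]_0^b=\frac b{a+b}.\qedhere
\]
\end{proof}

\section{Capping the boundaries}\label{sec:caps}

We begin with the discrete counterpart of Lemma \ref{lem:rb}, which is a form of the $h$-transform relation of \cite[Section 3]{LR2}.

\begin{lemma}\label{lem:cut}
There are constants $\kappa_n\sim n$ such that, for all $n,p\ge3$, the peeling of $\mathcal D_n$ satisfies $\P(K_p<\infty)=\kappa_n/(n+p)$. Conditionally on $\{K_p<\infty\}$, the explored and unexplored parts at time $K_p$ are independent, the former is distributed as $T^\infty_{K_p^\infty}$, and the latter is Boltzmann distributed on $\mathbb T^2(n,p)$.
\end{lemma}

\begin{proof}
Let $\mathfrak t$ be a possible value of $T_i$, with perimeter $p\geq1$, and let $\mathfrak c\in\mathbb T^2(n,p)$ have $k$ inner vertices. The map obtained by gluing $\mathfrak t$ onto $\mathfrak c$ has weight $\theta^{v(\mathfrak t)+k}$. By \eqref{Z} and \eqref{uipt},
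\[
\P(T_i=\mathfrak t,\text{ the unexplored part is }\mathfrak c)=\frac{\kappa_n}{n+p}\;\P(T_i^\infty=\mathfrak t)\;\frac{\theta^k}{Z(n,p)},
\]
where $\kappa_n$ depends only on $n$. Summing over the pairs $(i,\mathfrak t)$ for which $K_p=i$ gives all assertions except $\kappa_n\sim n$. Summing instead over $\mathfrak c$ and over the values of $T_0$, we see that the probability that the distinguished edge does not touch $\partial\mathcal D_n$ lies between $\kappa_n/(n+2)$ and $\kappa_n/(n+1)$. This probability tends to $1$, by \eqref{AHS} and the fact that $r_*>0$.
\end{proof}

From now on, $n=\lfloor aL\rfloor$, $p=\lfloor bL\rfloor$, and $\CL$ is Boltzmann distributed on $\mathbb T^2(n,p)$. We build two disks containing $\CL$.
\begin{itemize}
\item The disk $\DL$ is obtained by gluing an independent copy of $T^\infty_{K^\infty_p}$ onto $\partial_1\CL$. Its boundary is $\partial_0\CL$, and we write $x_*^L$ for its distinguished vertex.
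\item The disk $\tDL$ is obtained by gluing an independent copy of $T^\infty_{K^\infty_n}$ onto $\partial_0\CL$. Its boundary is $\partial_1\CL$.
\end{itemize}
By Lemma \ref{lem:cut}, $\DL$ is distributed as $\mathcal D_n$ given $\{K_p<\infty\}$, and $\tDL$ as $\mathcal D_p$ given $\{K_n<\infty\}$. The probabilities of these two events tend to $a/(a+b)$ and $b/(a+b)$ respectively.

We denote the rescaled distances of $\CL$, $\DL$ and $\tDL$ by $d^\circ_L$, $d_L$ and $\tilde d_L$. The radius of the first cap and the width of the annulus are
\[
\rho_L=d_L(x_*^L,\partial_1\CL),\qquad w_L=d^\circ_L(\partial_0\CL,\partial_1\CL)=d_L(\partial_0\CL,\partial_1\CL).
\]

\begin{lemma}\label{lem:tight}
The sequence $(\DL,\tDL,\rho_L,w_L)$ is tight in $\M\times\M\times\mathbb R_+^2$. If $(\D,\tD,\rho,w)$ is a subsequential limit in distribution, then $\rho$ is distributed as $R_b$, we have $w>0$ a.s., and
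\begin{equation}\label{dom}
\mathrm{Law}(\D)\le\frac{a+b}{a}\,\mathrm{Law}(\D_{(a)}),\qquad \mathrm{Law}(\tD)\le\frac{a+b}{b}\,\mathrm{Law}(\D_{(b)}).
\end{equation}
\end{lemma}

\begin{proof}
The law of $\DL$ is at most $\frac{a+b}a+o(1)$ times that of $\mathcal D_n$, and similarly for $\tDL$. Together with \eqref{AHS}, this gives the tightness of the disks and the bounds \eqref{dom}. Both $\rho_L$ and $w_L$ are bounded by the diameter of $\DL$, and the law of $\rho$ is given by \eqref{radius}.

Let $b'>b$ and $p'=\lfloor b'L\rfloor$, and continue the peeling of $\DL$ after time $K_p$. The perimeter cannot reach $p'$ without visiting $p$, so $K_{p'}$ is finite with probability $(n+p)/(n+p')$. On this event,
\[
w_L\ge c_L\,(h_{K_{p'}}-h_{K_p}-1).
\]
Conditionally on the same event, $T_{K_{p'}}$ has the same law as in the UIPT, so the right-hand side converges in distribution to $R_{b'}-R_b>0$ by \eqref{radius}. It follows that $\P(w=0)\le1-(a+b)/(a+b')$, and we let $b'\downarrow b$.
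\end{proof}

\section{Convergence of the annuli}\label{sec:conv}

\subsection{Statement and reduction to a deterministic result}

Let $\mu_L$ be the measure giving mass $\frac34L^{-2}$ to each vertex of $\CL$, and set
\[
\XL=\big((\CL,d_L^\circ),(\partial_0\CL,\partial_1\CL),\mu_L\big).
\]

\begin{theorem}\label{main}
For all $a,b>0$, the spaces $\XL$ converge in distribution to $\C_{(a,b)}$ in $\M$ as $L\to\infty$.
\end{theorem}

The geometric part of the argument involves no randomness, and we state it separately.

\begin{proposition}\label{key}
Fix a value of $(\CL,\DL,\tDL)$ for each $L$ in a sequence tending to infinity. Suppose that
\[
(\DL,\tDL,\rho_L,w_L)\longrightarrow(\D,\tD,\rho,w),
\]
where $\rho,w\in(0,\infty)$ and $\tD$ satisfies {\rm(B1)} and {\rm(B2)} with perimeter $b$. Then, in the space $\D$, we have $\rho<r_*$ and $\mathcal P_\rho=b$. Moreover, $\XL$ converges to $\C(\D,\rho)$ in $\M$.
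\end{proposition}

We first explain why the theorem follows.

\begin{proof}[Proof of Theorem \ref{main}]
From any sequence of values of $L$, extract a subsequence along which the quadruples of Lemma \ref{lem:tight} converge in distribution. By the Skorokhod representation theorem, we may assume that they converge almost surely. The maps themselves take countably many values, and we define them on the new probability space by sampling from their conditional law given the quadruple.

By \eqref{dom}, the space $\tD$ a.s.\ satisfies (B1) and (B2) with perimeter $b$, and $\D$ a.s.\ satisfies (B3). So Proposition \ref{key} applies almost surely. Since $\mathcal P_\rho=b$, we get
\begin{equation}\label{ineq}
r_b(\D)\le\rho<\infty\qquad\text{a.s.}
\end{equation}
In particular, the law of $\D$ is carried by $\{r_b<\infty\}$. By \eqref{dom} and Lemma \ref{lem:rb}, it is therefore bounded above by the law of $\D_{(a)}$ under $\P(\cdot\mid r_b<\infty)$. Both are probability measures, so they coincide.

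Lemmas \ref{lem:rb} and \ref{lem:tight} now show that $r_b(\D)$ and $\rho$ are both distributed as $R_b$. In view of \eqref{ineq}, they are a.s.\ equal. Thus $\XL$ converges a.s.\ along the subsequence to $\C(\D,r_b(\D))$, which has the law of $\C_{(a,b)}$.
\end{proof}

In the next two subsections, we work under the assumptions of Proposition \ref{key}. The distances and measures of $\D$ and $\tD$ are denoted by $D,\V$ and $\tilde D,\tilde\V$.

\subsection{The two charts}

For $x\in\CL$, let $f_L(x)=d_L^\circ(x,\partial_1\CL)$ and $g_L(x)=d_L^\circ(x,\partial_0\CL)$. A path in $\DL$ can enter or leave $\CL$ only through $\partial_1\CL$, and a path in $\tDL$ only through $\partial_0\CL$. Hence, for $x,y\in\CL$,
\begin{equation}\label{compare}
\begin{aligned}
\min\{d_L^\circ(x,y),\,f_L(x)+f_L(y)\}&\le d_L(x,y)\le d_L^\circ(x,y),\\
\min\{d_L^\circ(x,y),\,g_L(x)+g_L(y)\}&\le\tilde d_L(x,y)\le d_L^\circ(x,y).
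\end{aligned}
\end{equation}

\begin{lemma}\label{lem:compact}
The sequence $(\XL)$ is relatively compact in $\M$.
\end{lemma}

\begin{proof}
Since $f_L+g_L\ge w_L$, one of the sums $f_L(x)+f_L(y)$ and $g_L(x)+g_L(y)$ is at least $w_L$. So \eqref{compare} gives
\[
\min\{d_L^\circ(x,y),w_L\}\le\max\{d_L(x,y),\tilde d_L(x,y)\}.
\]
Let $0<\ve<\inf_Lw_L$. Each of $\DL$ and $\tDL$ is covered by $N$ closed sets of diameter at most $\ve$, where $N$ does not depend on $L$. Intersecting the two covers, we cover $\CL$ by $N^2$ closed sets of $d_L^\circ$-diameter at most $\ve$. As $\CL$ is connected, its diameter is at most $N^2\ve$. Its mass is at most that of $\DL$, and Gromov's criterion applies.
\end{proof}

It is now enough to identify an arbitrary limit point $((X,d),(\partial_0X,\partial_1X),\mu)$ of $(\XL)$. We pass to a subsequence converging to it, and we realize the convergences of $\XL$, $\DL$ and $\tDL$ by isometric embeddings in a compact metric space. Let $f=d(\cdot,\partial_1X)$ and $g=d(\cdot,\partial_0X)$. The distance between $\partial_0X$ and $\partial_1X$ is $w$, so that $f+g\ge w$.

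The inclusions $\varphi_L:\CL\to\DL$ are $1$-Lipschitz. Along a further subsequence, their graphs converge for the Hausdorff distance, and the limit is the graph of a $1$-Lipschitz map $\varphi:X\to\D$. Thus $\varphi_L(x_L)\to\varphi(x)$ whenever $x_L\in\CL$ and $x_L\to x$. The inclusions $\CL\to\tDL$ give a map $\tilde\varphi:X\to\tD$ in the same way. We have
\[
\varphi(\partial_0X)=\partial\D,\qquad\tilde\varphi(\partial_1X)=\partial\tD.
\]
Write $O(x,s)$ for the open ball of center $x$ and radius $s$, and set $X^\circ=X\setminus\partial_1X$ and $U=\varphi(X^\circ)$.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item[\rm(i)] If $x\in X$ and $0<s\le f(x)$, then $\varphi(O(x,s))=O(\varphi(x),s)$.
\item[\rm(ii)] The set $U$ is open and $\varphi^{-1}(U)=X^\circ$. The map $\varphi:X^\circ\to U$ is a homeomorphism which preserves lengths of paths and sends $\mu|_{X^\circ}$ to $\V|_U$.
\end{enumerate}
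The same statements hold with $\tilde\varphi$, $g$, $X\setminus\partial_0X$ and $\tilde\V$ in place of $\varphi$, $f$, $X^\circ$ and $\V$.
\end{lemma}

\begin{proof}
Let $x\in X^\circ$, and choose $x_L\in\CL$ converging to $x$, so that $f_L(x_L)\to f(x)$. A path of $\DL$ that starts from $x_L$ and is shorter than $f_L(x_L)$ stays in $\CL$. So $\CL$ and $\DL$ have the same open ball of center $x_L$ and radius $f_L(x_L)$, with the same distances to the center and the same measure.

Let $z\in O(\varphi(x),s)$, and choose $z_L\in\DL$ converging to $z$. For large $L$, the point $z_L$ lies in this common ball. Any limit point $y\in X$ of $(z_L)$ then satisfies $\varphi(y)=z$ and $d(x,y)=D(\varphi(x),z)<s$. Since $\varphi$ is $1$-Lipschitz, this proves (i). In particular, $\varphi$ is an open map on $X^\circ$.

Passing to the limit in \eqref{compare}, we get
\[
\min\{d(x,y),\,f(x)+f(y)\}\le D(\varphi(x),\varphi(y))\le d(x,y)\qquad(x,y\in X).
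\]
Hence, for $x\in X^\circ$, the equality $\varphi(y)=\varphi(x)$ forces $y=x$, and $\varphi$ is isometric on $O(x,f(x)/2)$. This gives (ii), except for the assertion about measures.

Finally, $(\varphi_L)_*\mu_L$ converges weakly to $\varphi_*\mu$, and it agrees with the measure of $\DL$ on the common ball above. So $\varphi_*\mu=\V$ on $O(\varphi(x),f(x))$, and therefore on $U$. The proof for $\tilde\varphi$ is identical.
\end{proof}

\subsection{Proof of the key proposition}

The second chart tells us what happens near $\partial_1X$. Since $g\ge w>0$ on this set, Lemma \ref{lem:chart} shows that $\tilde\varphi^{-1}(\partial\tD)=\partial_1X$.

\begin{lemma}\label{lem:collar}
\begin{enumerate}
\item[\rm(i)] We have $\ve^{-2}\mu(\{f<\ve\})\to b$ as $\ve\to0$. In particular, $\mu(\partial_1X)=0$.
\item[\rm(ii)] The set $X^\circ$ is dense in $X$. For $x,y\in X^\circ$, the distance $d(x,y)$ is the infimum of the lengths of the paths from $x$ to $y$ in $X^\circ$.
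\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\ve<w$, the set $\{f<\ve\}$ is contained in $X\setminus\partial_0X$, and it is the union of the balls $O(x,\ve)$ for $x\in\partial_1X$. By Lemma \ref{lem:chart}, $\tilde\varphi$ maps it onto $\{z:\tilde D(z,\partial\tD)<\ve\}$ and preserves its volume. It remains to apply (B2).

(ii) Each point of $\partial_1X$ has a neighborhood that $\tilde\varphi$ maps homeomorphically onto an open subset of $\tD$. So the density of $X^\circ$ follows from (B1).

To prove the second assertion, cut a geodesic from $x$ to $y$ into pieces shorter than $w/2$, and move the intermediate points slightly so that they lie in $X^\circ$. This reduces the problem to the case $d(x,y)<w/2$. If $f(x)\ge w/2$, any geodesic from $x$ to $y$ stays in $X^\circ$. Otherwise $g(x)>w/2$. Let $\eta>0$ be such that $d(x,y)+\eta<w/2$. By (B1), there is a path from $\tilde\varphi(x)$ to $\tilde\varphi(y)$ that avoids $\partial\tD$ and has length at most $d(x,y)+\eta$. It stays in $O(\tilde\varphi(x),g(x))$. By Lemma \ref{lem:chart}, its inverse image under $\tilde\varphi$ is a path from $x$ to $y$ in $X^\circ$, with the same length.
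\end{proof}

We return to the first chart in order to identify $U$. Any path from $x_*^L$ to a point of $\CL$ meets $\partial_1\CL$, and all points of $\partial_1\CL$ are at distance between $\rho_L$ and $\rho_L+2c_L$ from $x_*^L$. Hence $0\le d_L(x_*^L,x)-\rho_L-f_L(x)\le2c_L$ for $x\in\CL$, and in the limit
\begin{equation}\label{height}
D(x_*,\varphi(x))=\rho+f(x)\qquad(x\in X).
\end{equation}
Taking the minimum over $\partial_0X$ gives $r_*=\rho+w>\rho$.

By \eqref{height}, $U$ is the intersection of $\{z:D(x_*,z)>\rho\}$ with the compact set $\varphi(X)$, so it is relatively closed in $\{z:D(x_*,z)>\rho\}$. It is also open by Lemma \ref{lem:chart}, it is connected by Lemma \ref{lem:collar}(ii), and it contains $\varphi(\partial_0X)=\partial\D$. Consequently,
\[
U=\D\setminus H_\rho.
\]
Using \eqref{height}, Lemma \ref{lem:chart}(ii) and Lemma \ref{lem:collar}(i), we obtain
\[
\ve^{-2}\,\V\big(\{z\notin H_\rho:D(x_*,z)<\rho+\ve\}\big)=\ve^{-2}\mu(\{0<f<\ve\})\xrightarrow[\ve\to0]{}b,
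\]
which means that $\mathcal P_\rho=b$.

Since $\varphi:X^\circ\to U$ preserves lengths of paths, Lemma \ref{lem:collar}(ii) shows that it is an isometry from $(X^\circ,d)$ onto $U$ equipped with its intrinsic metric. As $X$ is compact and $X^\circ$ is dense, $X$ is the completion of $U$, and $\partial_1X$ is the set of added points. Under this identification, $\partial_0X$ is $\partial\D$, and $\mu$ is $\V|_U$ because $\mu(\partial_1X)=0$. So every limit point of $(\XL)$ is $\C(\D,\rho)$. This proves Proposition \ref{key}, and with it Theorem \ref{main}.\hfill$\square$

\section*{Appendix}

We check that \eqref{AHS} follows from the same statement for Boltzmann triangulations with a distinguished vertex. A similar comparison for quadrangulations can be found in \cite{AW}.

Let $\mathfrak m$ be a triangulation with $N$ vertices and one boundary of length $n\ge3$. By Euler's formula, it has $6N\alpha$ oriented edges, where $\alpha=1-(n+3)/(3N)\in[\frac13,1]$. So the law of the underlying map in the edge-pointed model has a density proportional to $\alpha$ with respect to its law in the vertex-pointed model. In the latter model, $N/n^2$ converges in distribution to a positive variable, so $\alpha\to1$ in probability and the total variation distance between the two laws tends to $0$. It remains to compare the uniform law $u$ on the vertices of $\mathfrak m$ with the law $\pi$ of the origin of a uniform oriented edge.

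Let $A$ be a nonempty set of vertices, and let $A^j$ be the set of vertices at graph distance at most $j$ from $A$. Consider the plane graph made of $A$ and of the $E$ edges having both ends in $A$. It has at least $E-|A|$ faces. A face containing no vertex of $\mathfrak m$ is a face of $\mathfrak m$, and has degree at least $3$. Any other face contains a vertex of $A^1\setminus A$, because $\mathfrak m$ is connected. Hence $2E\ge3(E-|A|-|A^1\setminus A|)$, that is, $E\le3|A^1|$.

Applying this bound to $A^1$, we find that at most $6|A^2|$ oriented edges start from $A$. Therefore
\[
\pi(A)\le\alpha^{-1}u(A^2)\le u(A^2)+\alpha^{-1}-1.
\]
At scale $L$, the Prokhorov distance between the probability measures $\pi$ and $u$ is thus at most $2c_L+\alpha^{-1}-1$, which tends to $0$ in probability. The two distinguished points can then be coupled so that their distance tends to $0$ in probability, as required.

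\begin{thebibliography}{99}

\bibitem{AW} L. Addario-Berry and Y. Wen. Joint convergence of random quadrangulations and their cores. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).

\bibitem{AHS} M. Albenque, N. Holden and X. Sun. Scaling limit of triangulations of polygons. \emph{Electron. J. Probab.} 25 (2020).

\bibitem{ARS} M. Ang, G. Remy and X. Sun. The moduli of annuli in random conformal geometry. arXiv:2203.12398.

\bibitem{BF} O. Bernardi and \'E. Fusy. Bijections for planar maps with boundaries. \emph{J. Combin. Theory Ser. A} 158 (2018).

\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{BCFS} J. Bettinelli, N. Curien, L. Fredes and A. Sep\'ulveda. Scaling limit of random plane quadrangulations with a simple boundary, via restriction. arXiv:2104.12716.

\bibitem{BM1} J. Bettinelli and G. Miermont. Compact Brownian surfaces I. Brownian disks. \emph{Probab. Theory Related Fields} 167 (2017).

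\bibitem{BM2} J. Bettinelli and G. Miermont. Compact Brownian surfaces II. Orientable surfaces. arXiv:2212.12511.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov. \emph{A Course in Metric Geometry}. American Mathematical Society, 2001.

\bibitem{CL} N. Curien and J.-F. Le Gall. Scaling limits for the peeling process on random maps. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017).

\bibitem{GM} E. Gwynne and J. Miller. Convergence of the free Boltzmann quadrangulation with simple boundary to the Brownian disk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).

\bibitem{LG13} J.-F. Le Gall. Uniqueness and universality of the Brownian map. \emph{Ann. Probab.} 41 (2013).

\bibitem{LG19} J.-F. Le Gall. Brownian disks and the Brownian snake. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).

\bibitem{LM} J.-F. Le Gall and A. Metz-Donnadieu. Drilling holes in the Brownian disk: The Brownian annulus. arXiv:2407.13544.

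\bibitem{LR1} J.-F. Le Gall and A. Riera. Growth-fragmentation processes in Brownian motion indexed by the Brownian tree. \emph{Ann. Probab.} 48 (2020). arXiv:1811.02825.

\bibitem{LR2} J.-F. Le Gall and A. Riera. Spatial Markov property in Brownian disks. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 61 (2025). arXiv:2302.01138.

\bibitem{Mie} G. Miermont. The Brownian map is the scaling limit of uniform random plane quadrangulations. \emph{Acta Math.} 210 (2013).

\end{thebibliography}

\end{document}
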